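# Minimax Estimation of the Log-Determinant and Other Spectral Functionals of Large Bandable Covariance Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal rates for estimating a large bandable covariance matrix $\Sigma$ are well understood under matrix norm losses. For its log-determinant, and hence for the Gaussian entropy, the optimal rate has been unknown once the dimension $p$ exceeds the sample size $n$. We determine the minimax risk of $p^{-1}\operatorname{tr}f(\Sigma)$ for every analytic non-polynomial $f$, over two standard types of bandable parameter spaces, when $p$ is at most an arbitrary fixed power of $n$. The rate has infinitely many phase transitions. It equals $1/(np)$ up to an explicit power of $n$, and is then governed in turn by the quadratic, the cubic and every higher term in the expansion of the functional. The two types of spaces have different rates, although they are equally difficult under the operator norm. The optimal procedure applies the local cropping method of Liu and Ren to the resolvent and removes the bias scale by scale. The lower bounds use dense spikes for one space and random signed cycles for the other. We also obtain an efficient, asymptotically normal estimator of the log-determinant below the first transition, and extend the results to bandable precision matrices and Cholesky factors.

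## 1 Introduction

The log-determinant of a covariance matrix determines the differential entropy of a normal vector. It also enters mutual information, quadratic discriminant analysis and many likelihood ratio tests. For $p=o(n)$, Cai, Liang and Zhou [5] showed that a bias-corrected sample log-determinant is asymptotically minimax. For $p>n$ the sample covariance matrix is singular, and one turns to structural assumptions. Under such assumptions there is a mature minimax theory for the matrix itself. The corresponding theory for functionals is among the open problems in the survey of Cai, Ren and Zhou [6]. This paper develops it for spectral functionals of bandable matrices.

Let $X_1,\dots,X_n$ be independent $N(0,\Sigma)$ vectors in $\mathbb R^p$. Fix $\eta>1$ and $M>0$. Let $\mathcal E$ be the set of symmetric matrices $\Sigma=[\sigma_{uv}]$ with all eigenvalues in $[\eta^{-1},\eta]$. We consider the parameter spaces of [1, 7],

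$$\mathcal G_\alpha=\big\{\Sigma\in\mathcal E:\ |\sigma_{uv}|\le M|u-v|^{-\alpha-1}\ \text{for } u\ne v\big\},$$

$$\mathcal F_\alpha=\Big\{\Sigma\in\mathcal E:\ \max_u\sum_{v:|u-v|>k}|\sigma_{uv}|\le Mk^{-\alpha}\ \text{for } k\ge1\Big\}.$$

Let $f$ be real on $[\eta^{-1},\eta]$ and analytic in a complex neighborhood of this interval. The target and its minimax risk over a space $\mathcal S$ are

$$T_f(\Sigma)=\frac1p\operatorname{tr}f(\Sigma),\qquad \mathcal R(\mathcal S)=\inf_{\hat T}\sup_{\Sigma\in\mathcal S}\mathbb E\big(\hat T-T_f(\Sigma)\big)^2 .$$

The main example is $T_{\log}(\Sigma)=p^{-1}\log\det\Sigma$. Others come from $f(x)=1/x$, $\sqrt x$, $x\log x$ and $\log(1+x)$.

Two obstacles separate this problem from matrix estimation. (i) Since $T_f$ averages over $p$ coordinates, one may hope for a risk near $1/(np)$. The bias of a plug-in estimator need not average out, however. The Frobenius bound of [7] over $\mathcal G_\alpha$ gives only $n^{-(2\alpha+1)/(2\alpha+2)}$, which does not improve with $p$. (ii) At the required accuracy, correlations at lags larger than $n$ can matter. Any block wide enough to contain them has a singular sample covariance matrix.

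**Main Results.** Our first theorem gives the optimal rates.

**Theorem 1.** *Suppose that $f$ is not a polynomial and that $p\le n^\kappa$ for a fixed $\kappa>0$. For every $\alpha>0$,*

$$\mathcal R(\mathcal G_\alpha)\asymp\max_{j\ge1}\ (n^jp)^{-\frac{2j\alpha+2}{(2\alpha+1)j+1}} .$$

*For every $\alpha\ge\frac12$,*

$$\mathcal R(\mathcal F_\alpha)\asymp\max_{j\ge1}\ (n^jp)^{-\frac{2j\alpha}{(2\alpha+1)j-1}} .$$

*The maxima are over integers, and the constants depend only on $\alpha,\eta,M,f,\kappa$.*

To treat both spaces together, set $\theta=1$ for $\mathcal G_\alpha$ and $\theta=0$ for $\mathcal F_\alpha$. Define

$$d_j=(2\alpha+1)j+2\theta-1,\qquad \ell_j=(n^jp)^{1/d_j},\qquad r_j=\ell_j^{-j\alpha-\theta}.$$

Both rates then read $\max_j r_j^2$, and

$$r_j^2=\frac{\ell_j^{\,j-1}}{n^jp}=\frac1{np}\Big(\frac{\ell_j}{n}\Big)^{j-1},\qquad \Big(\frac{\ell_j}{n}\Big)^{d_j}=\frac{p}{n^{2j\alpha+2\theta-1}}. \tag{1}$$

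Informally, products of $j$ covariances at lag $\ell$ can contribute $\ell^{-j\alpha-\theta}$ to $T_f$. Estimating this contribution costs a variance $\ell^{j-1}/(n^jp)$. The two balance at $\ell=\ell_j$.

Every $j$ is needed in the maximum. If $p=n^\gamma$, the $j$th term is the largest exactly when $\gamma_{j-1}\le\gamma\le\gamma_j$, where $\gamma_0=0$ and

$$\gamma_j=\frac1{2\alpha+1}\Big(\frac{\alpha}{\alpha+\theta}\,d_jd_{j+1}+2\theta-1\Big),\qquad j\ge1. \tag{2}$$

For example, the transitions for $\mathcal F_{1/2}$ are at $p=n,n^7,n^{17},n^{31},\dots$, and those for $\mathcal G_1$ are at $p=n^5,n^{12},n^{22},n^{35},\dots$. The first exponent is always $\gamma_1=4\alpha+2\theta-1$. Below it we obtain the exact constant.

**Theorem 2.** *Let $f=\log$, let $\mathcal S$ be either space in Theorem 1, and let $n\to\infty$. If $p=o(n^{\gamma_1})$, then $\mathcal R(\mathcal S)=(2+o(1))/(np)$. The estimator $\hat T$ of Section 2 attains this risk, and*

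$$\sqrt{np/2}\,\big(\hat T-T_{\log}(\Sigma)\big)\Longrightarrow N(0,1)$$

*uniformly over $\mathcal S$. If $p/n^{\gamma_1}\to\infty$, then $np\,\mathcal R(\mathcal S)\to\infty$.*

Our procedure is built on the local cropping idea of Liu and Ren [17], found independently by Hu and Negahban [11]. One inverts small padded blocks of the sample covariance matrix, keeps their centers, and averages over all positions. Applied to the resolvent, this gives an approximate inverse that is both accurate in operator norm and exactly banded. Accuracy lets us truncate the expansion of the bias. Bandedness lets the residual inherit the decay of $\Sigma$ at all larger lags, so the bias can be removed one scale at a time without inverting any large block.

**Related Literature.** For bandable covariance matrices, Cai, Zhang and Zhou [7] obtained optimal rates under matrix norms, and showed that $\mathcal F_\alpha$ and $\mathcal G_\alpha$ share one rate under the operator norm. The representation of a taper as an average of blocks is theirs. The papers [11, 17] treat precision matrices. None of these works considers functionals.

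Besides [5], spectral functionals of unstructured covariance matrices are studied by Kong and Valiant [15] and Koltchinskii [14]. Fan, Rigollet and Wang [8] treat quadratic and related entrywise functionals of sparse matrices. Closest to our setting is the work of Butucea and Zgheib [4] on testing $\Sigma=I$ against bandable alternatives. Their squared separation rate has the form of our $r_2$. To our knowledge, the rates $r_j$ with $j\ge3$ have not appeared before.

Several of our tools come from the estimation of integral functionals of a density [2, 3]. Truncating higher-order corrections jointly in their scales goes back to Kerkyacharian and Picard [13] and Robins et al. [18]. Moment-matching priors were used by Lepski, Nemirovski and Spokoiny [16]. For smooth functionals of a density there is a single elbow, because the cubic term is no harder to estimate than the quadratic one. Theorem 1 shows that covariance matrices behave differently.

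**Organization of the Paper.** Section 2 constructs the estimator. Section 3 proves the upper and lower bounds. Section 4 treats precision matrices, Cholesky factors and superpolynomial dimension. The supplement contains a discussion and the proofs of the lemmas.

**Notation.** We write $[p]=\{1,\dots,p\}$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\|\cdot\|_{L^q}$ is the norm of a random variable. A matrix is $k$-banded if its entries vanish for $|u-v|>k$. The submatrix of $S$ with rows $V$ and columns $W$ is $S_{VW}$. The matrix $S[V]$ is the $p\times p$ matrix that agrees with $S$ on $V\times V$ and is zero elsewhere. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\alpha,\eta,M,f$.

## 2 Methodologies

Choose $\rho>0$ so that $f$ is analytic on and inside the curve $\mathcal C$ of points at distance $\rho$ from $[\eta^{-1},\eta]$. With $G=G(z)=(zI-\Sigma)^{-1}$,

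$$T_f(\Sigma)=\frac1{2\pi i}\oint_{\mathcal C}f(z)g(z)\,dz,\qquad g(z)=\frac1p\operatorname{tr}G(z). \tag{3}$$

We estimate $g(z)$ for each $z\in\mathcal C$, and usually suppress $z$. Assume that $n$ is even, discarding one observation if necessary, and split the sample into halves. Put

$$k=\lceil n^{1/(2\alpha+1)}\rceil,\qquad \delta=k^{-\alpha},\qquad\text{so that}\quad \delta\le\sqrt{k/n}\le C\delta .$$

### 2.1 Local Cropping of the Resolvent

Let $V(a,h)=\{a,\dots,a+h-1\}\cap[p]$. Given $p\times p$ matrices $S_V$ supported on $V\times V$, define the **averaging operator**

$$\mathbf A_h\{S_V\}=\frac1h\sum_{a\in\mathbb Z}\big(S_{V(a,2h)}-S_{V(a,h)}\big).$$

Group the first terms by $a$ modulo $2h$ and the second terms by $a$ modulo $h$. Each group sums to a block diagonal matrix, so

$$\|\mathbf A_h\{S_V\}\|\le3\max_V\|S_V\|. \tag{4}$$

The **taper** $\mathcal T_h(S)=\mathbf A_h\{S[V]\}$ multiplies the $(u,v)$ entry of $S$ by $\min\{1,(2-|u-v|/h)_+\}$.

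Let $\tilde S$ be the sample covariance matrix of the first half, computed with the known mean zero. For an interval $V$, let $W$ be the set of indices in $[p]$ within distance $k$ of $V$. Let $\mathbf P$ move each eigenvalue of a symmetric matrix to the nearest point of $[\eta^{-1},\eta]$. The local cropping estimator of $G$ is

$$\tilde G=\mathbf A_k\{\tilde G_V\},\qquad \tilde G_V=\big(zI-\mathbf P(\tilde S_{WW})\big)^{-1}[V].$$

It is $2k$-banded, and $\|\tilde G\|\le3/\rho$ by (4).

### 2.2 Multiscale Bias Correction

Define the residual $E=I-\tilde G(zI-\Sigma)$. Since $G=\tilde G+EG$, for every integer $J\ge2$,

$$G=\sum_{j=0}^JE^j\tilde G+E^{J+1}G. \tag{5}$$

We split $E$ by lag. Put $h_s=2^{s+2}k$ for $0\le s\le s_*$, where $s_*$ is the first index with $h_{s_*}\ge p$. Let $\Delta_0=\mathcal T_{h_0}$ and $\Delta_s=\mathcal T_{h_s}-\mathcal T_{h_{s-1}}$ for $s\ge1$. These operators sum to the identity and satisfy $\|\Delta_s(S)\|\le6\|S\|$. Each multiplies entries by symmetric weights in $[0,1]$. The weights vanish for $|u-v|\ge2h_s$ and, if $s\ge1$, also for $|u-v|\le h_s/2$. With $E_s=\Delta_s(E)$,

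$$\frac1p\operatorname{tr}(E^j\tilde G)=\sum_{\mathbf s=(s_1,\dots,s_j)}t_{\mathbf s},\qquad t_{\mathbf s}=\frac1p\operatorname{tr}(E_{s_1}\cdots E_{s_j}\tilde G).$$

Let $S_0$ be the sample covariance matrix of the second half. Let $S_1,\dots,S_J$ be those of $J$ disjoint subsamples of the second half, each of size $\lfloor n/(2J)\rfloor$. Put $\hat E^{(i)}=I-\tilde G(zI-S_i)$. Given the first half,

$$\hat t_{\mathbf s}=\frac1p\operatorname{tr}\big(\Delta_{s_1}(\hat E^{(1)})\cdots\Delta_{s_j}(\hat E^{(j)})\,\tilde G\big)$$

is unbiased for $t_{\mathbf s}$.

Only some of these terms are worth estimating. For $j\ge2$, let $H\ge H'$ be the two largest of $h_{s_1},\dots,h_{s_j}$, counted with multiplicity. Call $\mathbf s$ **balanced** if $H\le4jH'$. The possible size of $t_{\mathbf s}$ and the error of $\hat t_{\mathbf s}$ are measured by

$$b(\mathbf s)=H^{-\theta}\prod_{i=1}^jh_{s_i}^{-\alpha},\qquad e(\mathbf s)=(pH)^{-1/2}\prod_{i=1}^j(h_{s_i}/n)^{1/2}.$$

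Let $\mathcal K_j$ consist of the balanced tuples of length $j$ with $e(\mathbf s)\le b(\mathbf s)$ or $H\le4jh_0$. This set is deterministic. Define

$$\hat g(z)=\frac1p\operatorname{tr}\tilde G+\frac1p\operatorname{tr}(\hat E^{(0)}\tilde G)+\sum_{j=2}^J\sum_{\mathbf s\in\mathcal K_j}\hat t_{\mathbf s}.$$

Substitute $\hat g$ for $g$ in (3) and take the real part. Repeat with the two halves exchanged. Our estimator $\hat T$ is the average of the two results. When $p\le n^\kappa$ we take

$$J=\Big\lceil\frac{(\kappa+1)(2\alpha+1)}{2\alpha}\Big\rceil,\qquad\text{so that}\quad\delta^J\le(np)^{-1/2}=r_1. \tag{6}$$

## 3 Rate Optimality

### 3.1 Minimax Upper Bound

We prove the upper bound over a larger space. Let $\alpha>0$ and $\theta\in\{0,1\}$. Call a complex $p\times p$ matrix $S$ **approximable** with constant $M$ if, for every integer $h\ge1$, there is an $h$-banded matrix $S^{(h)}$ with

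$$\|S-S^{(h)}\|\le Mh^{-\alpha},\qquad\|S-S^{(h)}\|_F\le M\sqrt p\,h^{-\alpha-\theta/2}. \tag{7}$$

Let $\mathcal B_{\alpha,\theta}$ be the set of such matrices in $\mathcal E$. After enlarging the constant in (7), we have $\mathcal G_\alpha\subset\mathcal B_{\alpha,1}$ and $\mathcal F_\alpha\subset\mathcal B_{\alpha,0}$. To see this, set the entries outside the band to zero and bound the operator norm by the largest absolute row sum.

**Theorem 3.** *Suppose that $2\le J\le n/2$ and $\log p\le k$. Let $S$ be the sample covariance matrix of all the observations. For every $\Sigma\in\mathcal B_{\alpha,\theta}$,*

$$\Big\|\hat T-T_f(\Sigma)-\frac1p\operatorname{tr}\big(f'(\Sigma)(S-\Sigma)\big)\Big\|_{L^2}\le(CJ)^{4J}\Big(\delta r_1+\max_{2\le j\le J}r_j+\delta^{J+1}\Big).$$

*The linear term $p^{-1}\operatorname{tr}(f'(\Sigma)(S-\Sigma))$ has $L^2$ norm at most $Cr_1$.*

*Proof.* If $S'$ is the sample covariance matrix of $N$ observations and $B$ is a fixed complex matrix, then

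$$\mathbb E\big|\operatorname{tr}\big((S'-\Sigma)B\big)\big|^2\le2\eta^2\|B\|_F^2/N. \tag{8}$$

This follows from the variance formula for Gaussian quadratic forms, applied to the real and imaginary parts of $B$. It gives the claim about the linear term.

Fix $z\in\mathcal C$. All bounds below are uniform in $z$. The first lemma controls the local cropping estimator.

**Lemma 1.** *The variable $\Lambda=1+\|\tilde G-G\|/\delta$ satisfies $\|\Lambda\|_{L^q}\le Cq$ for all $q\ge1$.*

Since $E=(G-\tilde G)(zI-\Sigma)$, we have $\|E\|\le C\Lambda\delta$. Write $\|\cdot\|_*$ for the $L^2$ norm conditional on the first half. The next two lemmas bound the cost of omitting a term and the cost of estimating it. In both, $\mathbf s$ has length $j$ with $2\le j\le J$.

**Lemma 2.** *If $\mathbf s$ is not balanced, then $t_{\mathbf s}=0$. If $\mathbf s$ is balanced and $H>4jh_0$, then $|t_{\mathbf s}|\le(C\Lambda)^jb(\mathbf s)$.*

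**Lemma 3.** *For every $\mathbf s$, $\ \|\hat t_{\mathbf s}-t_{\mathbf s}\|_*\le(C\sqrt J\Lambda)^je(\mathbf s)$.*

These costs can be summed without a logarithmic loss.

**Lemma 4.** *The sum of $\min\{b(\mathbf s),e(\mathbf s)\}$ over balanced tuples of length $j\ge2$ is at most $(Cj)^jr_j$.*

There are at most $(Cj)^j$ tuples with $H\le4jh_0$. Each has

$$e(\mathbf s)\le r_1(16jk/n)^{(j-1)/2}\le(Cj)^j\delta r_1.$$

Any other balanced tuple is kept exactly when $e(\mathbf s)\le b(\mathbf s)$. Lemmas 2–4 therefore give

$$\Big\|\sum_{\mathbf s\in\mathcal K_j}\hat t_{\mathbf s}-\frac1p\operatorname{tr}(E^j\tilde G)\Big\|_*\le(C\sqrt J\Lambda)^j(Cj)^{2j}(r_j+\delta r_1).$$

The error in the first-order term is $p^{-1}\operatorname{tr}(\tilde G^2(S_0-\Sigma))$. By (8), replacing $\tilde G^2$ by $G^2$ changes it by at most $C\Lambda\delta r_1$ in $\|\cdot\|_*$. The remainder in (5) contributes at most $(C\Lambda\delta)^{J+1}$. Integrating over the first half with Lemma 1 yields

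$$\Big\|\hat g-g-\frac1p\operatorname{tr}\big(G^2(S_0-\Sigma)\big)\Big\|_{L^2}\le(CJ)^{4J}\Big(\delta r_1+\max_{2\le j\le J}r_j+\delta^{J+1}\Big).$$

Now integrate over $\mathcal C$, using Minkowski's inequality and $\frac1{2\pi i}\oint f(z)G(z)^2dz=f'(\Sigma)$. Averaging over the two choices of halves replaces $S_0$ by $S$. ∎

### 3.2 Minimax Lower Bound

The lower bound needs no relation between $n$ and $p$. In this subsection, constants may also depend on $j$.

**Theorem 4.** *Suppose that $f$ is not a polynomial. Let $\mathcal S=\mathcal G_\alpha$ with $\alpha>0$, or $\mathcal S=\mathcal F_\alpha$ with $\alpha\ge\frac12$. For every $j\ge1$ there is $c_j>0$ such that $\mathcal R(\mathcal S)\ge c_jr_j^2$ for all $n$ and $p$.*

*Proof.* Choose $c_0\in(\eta^{-1},\eta)$ with $f^{(j)}(c_0)\ne0$. Let $\tau\in(0,\frac12]$ be a small constant.

For $j=1$, compare $c_0I$ with $c_0(1+\tau r_1)I$. The Kullback–Leibler divergence between the laws of the sample is at most $C\tau^2$, and the values of $T_f$ differ by at least $c\tau r_1$. Le Cam's two-point method gives the claim.

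Let $j\ge2$, and let $K\ge j$ be a large constant, chosen after $\tau$. If $\ell_j\le Kn$, then $r_j^2\le K^{j-1}r_1^2$ by (1), and the case $j=1$ applies. So assume that $\ell_j>Kn$. Let $\ell$ be the least multiple of $j$ with $\ell\ge\ell_j$. Since $2j\alpha+2\theta-1\ge1$,

$$p=(\ell_j/n)^j\,\ell_j^{\,2j\alpha+2\theta-1}\ge2\ell_j\ge\ell .$$

Put $\lambda=\tau\ell^{(1-\theta)/2-\alpha}$, and note that $\lambda\le\tau$.

Consider probability measures $\mu_0,\mu_1$ on symmetric $\ell\times\ell$ matrices $U$ with $\|U\|_F\le1$. Set $\nu=\mu_1-\mu_0$ and

$$\mathcal D(\nu)=\iint\big(1-\tfrac14\operatorname{tr}(UU')\big)^{-\ell/2}d\nu(U)\,d\nu(U').$$

Under prior $i\in\{0,1\}$, the matrix $\Sigma$ is block diagonal with $N=\lfloor p/\ell\rfloor$ independent blocks of size $\ell$. Each block equals $c_0I$ with probability $\frac12$. Otherwise it equals $c_0(I+\lambda U)$ with $U\sim\mu_i$. Any remaining coordinates have covariance $c_0I$. Let $Q_i$ be the marginal law of the $n$ observations on one block.

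**Lemma 5.** *If $\ell\ge n$, $\lambda\le\frac12$ and $\int U^{\otimes q}d\nu=0$ for all $q<j$, then*

$$\chi^2(Q_1,Q_0)\le(8jn\lambda^2/\ell)^j\,\mathcal D(\nu).$$

Sections 3.2.1 and 3.2.2 construct $\mu_0,\mu_1$ with the following properties for all small $\tau$. The constants do not depend on $\tau$.

* **(a)** Both priors are supported on $\mathcal S$.
* **(b)** $\int U^{\otimes q}d\nu=0$ for $q<j$, and $\mathcal D(\nu)\le C\ell^{(1-\theta)(2-j)}$.
* **(c)** The function $\phi(U)=\operatorname{tr}f(c_0(I+\lambda U))-\ell f(c_0)$ satisfies $|\phi|\le C$ on both supports, and $|\int\phi\,d\nu|\ge c\tau^j\ell^{1-\theta-j\alpha}$.

By (b) and Lemma 5,

$$N\chi^2(Q_1,Q_0)\le C\tau^{2j}n^jp\,\ell^{-d_j}\le C\tau^{2j}.$$

The $\chi^2$ divergence between the two marginal laws of the whole sample is thus at most $\exp(C\tau^{2j})-1$. Fix $\tau$ so that their total variation distance is at most $\frac12$.

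By (c), the two prior means of $T_f$ differ by

$$\omega=\frac N{2p}\Big|\int\phi\,d\nu\Big|\ge c\tau^jr_j .$$

Both prior variances are at most $CN/p^2\le Cr_1^2\le CK^{1-j}r_j^2$. For large $K$, Chebyshev's inequality shows that $T_f$ lies within $\omega/4$ of its mean with probability at least $\frac78$ under each prior.

An estimator $\hat T$ defines a test that selects the nearer prior mean. The two error probabilities of this test sum to at least $\frac12$. Hence, under one of the priors, $|\hat T-T_f|\ge\omega/4$ with probability at least $\frac18$. By (a), $\mathcal R(\mathcal S)\ge\omega^2/128$. ∎

#### 3.2.1 Dense spikes in $\mathcal G_\alpha$

Here $\lambda=\tau\ell^{-\alpha}$. Let $U=t\zeta\zeta^T$, where $\zeta$ is uniform on $\{\pm\ell^{-1/2}\}^\ell$ and $t\in[0,1]$ is independent of $\zeta$. Under $\mu_1$, the variable $t$ equals $a/j$ with probability $2^{1-j}\binom ja$, for those $a\in\{0,\dots,j\}$ with $j-a$ even. Under $\mu_0$ we use the same formula with $j-a$ odd.

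The off-diagonal entries of a block are at most $c_0\tau\ell^{-\alpha-1}$ in absolute value. Its eigenvalues lie in $[c_0,c_0(1+\tau)]$. This gives (a).

The difference of the $q$th moments of $t$ is a $j$th finite difference of $x^q$. It is zero for $q<j$ and equals $2^{1-j}j!\,j^{-j}$ for $q=j$. Also,

$$(1-x/4)^{-\ell/2}\le e^{\ell|x|/4}\qquad(|x|\le1). \tag{9}$$

The variable $\sqrt\ell\,\zeta^T\zeta'$ is a normalized Rademacher sum, so its even moments are at most those of $N(0,1)$. Therefore $\mathcal D(\nu)\le4\,\mathbb E\exp(\ell(\zeta^T\zeta')^2/4)\le4\sqrt2$. This proves (b).

Finally, $\phi(U)=f(c_0+c_0\lambda t)-f(c_0)$ is bounded. Taylor's formula gives

$$\int\phi\,d\nu=2^{1-j}j^{-j}f^{(j)}(c_0)(c_0\lambda)^j+O(\lambda^{j+1}),$$

which proves (c).

#### 3.2.2 Signed cycles in $\mathcal F_\alpha$

Here $\lambda=\tau\ell^{1/2-\alpha}$. Partition $[\ell]$ uniformly at random into parts of size $j$.

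For $j\ge3$, place a uniformly random $j$-cycle on each part, and call the resulting graph $\Gamma$. Under $\mu_1$, give its edges uniform signs subject to the product around each cycle being $+1$. Under $\mu_0$, require each product to be $-1$.

For $j=2$, let $\Gamma$ be the perfect matching formed by the parts. Under $\mu_1$ its edges have independent uniform signs. Under $\mu_0$ they have weight zero.

In both cases, let $Y$ be the weighted adjacency matrix and $U=Y/\sqrt{2\ell}$. Then $\|U\|_F\le1$ and $\lambda U=\epsilon Y$, where $\epsilon=\tau\ell^{-\alpha}/\sqrt2$. Every row of $\epsilon Y$ has absolute sum at most $2\epsilon$, and all lags are less than $\ell$. This gives (a).

**Lemma 6.** *These measures satisfy (b): their moments of order less than $j$ agree, and $\mathcal D(\nu)\le C\ell^{2-j}$.*

Since $\operatorname{tr}Y=0$ and $\|Y\|\le2$, we have $|\phi|\le C\ell\epsilon^2\le C$. By Lemma 6, $\int\operatorname{tr}Y^q\,d\nu=0$ for $q<j$. For $j\ge3$, exactly $2\ell$ closed walks of length $j$ go around a cycle. All other closed walks of that length have the same expected weight under both measures. Hence $\int\operatorname{tr}Y^jd\nu=4\ell$. For $j=2$ this integral equals $\ell$. Taylor's formula now gives

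$$\int\phi\,d\nu=\frac{f^{(j)}(c_0)}{j!}(c_0\epsilon)^j\int\operatorname{tr}Y^jd\nu+O(\ell\epsilon^{j+1}),$$

which proves (c).

### 3.3 Proofs of Theorems 1 and 2

*Proof of Theorem 1.* For large $n$, Theorem 3 applies with $J$ as in (6), and bounds the risk by $C\max_jr_j^2$. For bounded $n$, the dimension is bounded too, and a constant estimator suffices.

By (1), $r_j\le r_1$ whenever $2j\alpha+2\theta-1\ge\kappa$. So the maximum is attained in a finite set of indices depending only on $\alpha$ and $\kappa$. Theorem 4 then gives the lower bound. ∎

To verify (2), put $A=(2\alpha+1)\gamma+1-2\theta$ and $B=1+\theta/\alpha$. For $p=n^\gamma$,

$$-\frac{\log r_j^2}{\log n}=\frac{2\alpha}{(2\alpha+1)^2}\Big(d_j+\frac{AB}{d_j}+A+B\Big).$$

Thus $r_{j+1}>r_j$ exactly when $AB>d_jd_{j+1}$, that is, when $\gamma>\gamma_j$. The sequence $(\gamma_j)$ is strictly increasing.

*Proof of Theorem 2.* Take $\kappa=\gamma_1$ in (6). If $p=o(n^{\gamma_1})$, then (1) gives $r_j=o(r_1)$ for $2\le j\le J$. The remainder in Theorem 3 is therefore $o(r_1)$, uniformly over $\mathcal S$. For $f=\log$, the linear term is distributed as $\chi^2_{np}/(np)-1$. This gives the normal limit and the risk $(2+o(1))/(np)$.

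For the matching lower bound, consider the submodel $\Sigma=e^\vartheta I$ with $|\vartheta|\le\log\eta$. Here $T_{\log}=\vartheta$ and the Fisher information is $np/2$. The van Trees inequality [9], with a fixed smooth prior, gives $\mathcal R(\mathcal S)\ge(np/2+C)^{-1}$.

The last assertion follows from (1) and Theorem 4 with $j=2$. ∎

## 4 Extensions

### 4.1 Bandable Precision Matrices and Cholesky Factors

Let $\mathcal G_\alpha^{-1}$ and $\mathcal F_\alpha^{-1}$ be the sets of $\Sigma$ whose inverses lie in $\mathcal G_\alpha$ and $\mathcal F_\alpha$. The latter is the type of space studied in [11]. Write $\Sigma^{-1}=(I-A)^TD^{-1}(I-A)$, with $A=[a_{uv}]$ strictly lower triangular and $D$ diagonal. Following [17], let

$$\mathcal Q_\alpha=\big\{\Sigma\in\mathcal E:\ |a_{uv}|\le M(u-v)^{-\alpha-1}\ \text{for } u>v\big\}.$$

**Theorem 5.** *Theorems 1, 2 and 4 remain true with $\mathcal G_\alpha$ replaced by $\mathcal G_\alpha^{-1}$ or $\mathcal Q_\alpha$, and with $\mathcal F_\alpha$ replaced by $\mathcal F_\alpha^{-1}$.*

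*Proof.* In each case $\Sigma^{-1}$ is approximable with the stated $\theta$. For $\mathcal Q_\alpha$, this follows by banding $A$, since $\|A\|\le C$ and $\|D^{-1}\|\le\eta$. By Lemma B.1 of the supplement, $\Sigma$ is approximable too. So Theorem 3 applies.

For the lower bounds only (a) needs checking. The inverse of a spiked block $I+\lambda t\zeta\zeta^T$ is $I-\frac{\lambda t}{1+\lambda t}\zeta\zeta^T$. Its Cholesky coefficients are

$$a_{uv}=\frac{\lambda t\,\zeta_u\zeta_v}{1+\lambda t(u-1)/\ell},\qquad 1\le v<u\le\ell.$$

In both matrices the off-diagonal entries are at most $\tau\ell^{-\alpha-1}$ in absolute value. For the signed cycles, the Neumann series shows that the rows of $(I+\epsilon Y)^{-1}-I$ have absolute sum at most $4\epsilon$ for small $\tau$. ∎

### 4.2 Superpolynomial Dimension

When $p$ grows faster than every power of $n$, the dominant order tends to infinity. The exponents of the two spaces then have a common limit.

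**Theorem 6.** *Let $f$ and $\mathcal S$ be as in Theorem 4 or 5. If $\log p/\log n\to\infty$ and $\log\log p/\log n\to0$, then*

$$\mathcal R(\mathcal S)=p^{-\frac{2\alpha}{2\alpha+1}+o(1)}.$$

*Proof.* The exponent $(2j\alpha+2\theta)/d_j$ exceeds $2\alpha/(2\alpha+1)$ and converges to it as $j\to\infty$. For fixed $j$ we have $n^j=p^{o(1)}$. The lower bound follows from Theorem 4 by taking $j$ arbitrarily large.

For the upper bound, apply Theorem 3 with $J=\lceil\log p/\log n\rceil$. Its conditions hold for large $n$. All the $r_j$ and $\delta^J$ are at most $p^{-\alpha/(2\alpha+1)}$, and $(CJ)^{4J}=p^{o(1)}$. ∎

# Supplement

## A Discussion

The two spaces differ in how many eigenvalues the correlations at lag $\ell$ can move. In both, an eigenvalue can move by about $\ell^{-\alpha}$, which is all that the operator norm records. In $\mathcal G_\alpha$, a block of size $\ell$ has room for only a bounded number of such moves. In $\mathcal F_\alpha$, a sparse perturbation can move a fixed fraction of its eigenvalues. A trace adds these moves, and this produces the factor $\ell^{-\theta}$ in $r_j$.

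Some cases are not settled here.

* For $\mathcal F_\alpha$ with $\alpha<\frac12$, Theorem 3 holds, but we do not prove that it is sharp. Single entries at lags larger than $n$ can then exceed the noise level, and thresholding may help.
* We do not determine the rate for the row-wise Cholesky space $\mathcal P_\alpha$ of [17].
* The estimator uses the value of $\alpha$, and we do not address adaptation.

## B A Preliminary Lemma

That off-diagonal decay passes to the inverse is classical [10, 12]. We prove the form needed here, which controls two norms at once.

**Lemma B.1.** *Suppose that $S$ is approximable with constant $M\ge1$, and that $\|S\|,\|S^{-1}\|\le M$. Then $S^{-1}$ is approximable with a constant depending only on $M$ and $\alpha$.*

*Proof.* Let $\beta=\alpha+\theta/2$ and $\varepsilon=(2M3^\beta)^{-1}$. We have

$$S^{-1}=M^{-2}\sum_{i\ge0}(I-M^{-2}S^*S)^iS^*,\qquad\|I-M^{-2}S^*S\|\le1-M^{-4}.$$

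Truncate the series and replace $S$ by a banded approximation. This gives a $k_0$-banded matrix $N_0$ with $\|S^{-1}-N_0\|\le\varepsilon$, where $k_0$ depends only on $M$ and $\alpha$. Enlarge $k_0$ so that $(M+1)^2Mk_0^{-\alpha}\le\varepsilon/2$.

Put $k_i=3^ik_0$ and $N_{i+1}=2N_i-N_iS^{(k_i)}N_i$. Then $N_i$ is $k_i$-banded, and $R_i=S^{-1}-N_i$ satisfies

$$R_{i+1}=R_iSR_i+N_i(S^{(k_i)}-S)N_i .$$

By induction, $\|R_i\|\le\varepsilon$ and $\|N_i\|\le M+1$. So, with $\|\cdot\|_\bullet$ denoting either the operator or the Frobenius norm,

$$\|R_{i+1}\|_\bullet\le\tfrac12\,3^{-\beta}\|R_i\|_\bullet+(M+1)^2\|S-S^{(k_i)}\|_\bullet .$$

Since $\|R_0\|_F\le\sqrt p$, it follows that $\|R_i\|\le C3^{-i\alpha}$ and $\|R_i\|_F\le C\sqrt p\,3^{-i\beta}$. In (7), use $N_i$ for $k_i\le h<k_{i+1}$, and the zero matrix for $h<k_0$. ∎

## C Proofs of Lemmas 1–4 in the Analysis of Theorem 3

### C.1 Proof of Lemma 1

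Lemma B.1, applied to $zI-\Sigma$, shows that $G$ is approximable with constant $C$. Since $\mathcal T_k$ fixes $k$-banded matrices, (4) gives

$$\|\tilde G-G\|\le3\max_V\|\tilde G_V-G[V]\|+4\|G-G^{(k)}\|.$$

The last term is at most $C\delta$.

Fix $V$ and its padded interval $W$, and let $G^W=(zI-\Sigma_{WW})^{-1}$. The $W\times V$ block of the identity $(zI-\Sigma)G=I$ gives

$$G_{WV}-(G^W)_{WV}=G^W\Sigma_{WW^c}G_{W^cV}.$$

The sets $V$ and $W^c$ are more than $k$ apart, so $\|G_{W^cV}\|\le\|G-G^{(k)}\|\le C\delta$. Hence $\|G^W[V]-G[V]\|\le C\delta$.

By Weyl's inequality, $\|\mathbf P(\tilde S_{WW})-\Sigma_{WW}\|\le2\|\tilde S_{WW}-\Sigma_{WW}\|$. The resolvent identity then gives

$$\|\tilde G_V-G^W[V]\|\le2\rho^{-2}\|\tilde S_{WW}-\Sigma_{WW}\|.$$

Since $|W|\le4k$, the Gaussian singular value bound [19, Corollary 5.35] implies that, for $x\ge0$,

$$\mathbb P\Big(\|\tilde S_{WW}-\Sigma_{WW}\|>C\sqrt{\tfrac{k+x}n}+C\,\tfrac{k+x}n\Big)\le2e^{-x}.$$

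There are at most $2p+3k\le e^{Ck}$ nonempty intervals $V$. A union bound gives $\mathbb P(\Lambda>C(1+x))\le2e^{-x}$, and the moment bound follows. ∎

### C.2 Proof of Lemma 2

We first show that

$$\|E_s\|\le C\Lambda h_s^{-\alpha}\quad(s\ge0),\qquad\|E_s\|_F\le C\sqrt p\,h_s^{-\alpha-\theta/2}\quad(s\ge1). \tag{10}$$

For $s=0$, use $\|E_0\|\le3\|E\|\le C\Lambda\delta$. For $s\ge1$, the matrix $I-\tilde G(zI-\Sigma^{(h_s/4)})$ has bandwidth at most $2k+h_s/4\le h_s/2$, so $\Delta_s$ annihilates it. Therefore

$$E_s=\Delta_s\big(\tilde G(\Sigma-\Sigma^{(h_s/4)})\big),$$

and (10) follows from (7).

The trace defining $t_{\mathbf s}$ is a sum over closed walks in $[p]$. If $\mathbf s$ is not balanced, then $H>h_0$. In any nonzero term, the step at scale $H$ would be longer than $H/2>2jH'$. The other steps have total length at most $2(j-1)H'+2k\le2jH'$. No such walk closes, so $t_{\mathbf s}=0$.

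If $\mathbf s$ is balanced and $H>4jh_0$, then $H'\ge H/(4j)>h_0$. Bound the two factors with scales $H$ and $H'$ in Frobenius norm, and all the others in operator norm. By (10),

$$|t_{\mathbf s}|\le(C\Lambda)^j(HH')^{-\theta/2}\prod_ih_{s_i}^{-\alpha}\le(C\Lambda)^j\sqrt{4j}\;b(\mathbf s).$$

The factor $\sqrt{4j}$ is absorbed into $C^j$. ∎

### C.3 Proof of Lemma 3

All expectations here are conditional on the first half. Write

$$\Delta_{s_i}(\hat E^{(i)})=E_{s_i}+\xi_i,\qquad\xi_i=\Delta_{s_i}\big(\tilde G(S_i-\Sigma)\big).$$

The $\xi_i$ are independent. Since $\operatorname{tr}(\xi_iB)=\operatorname{tr}((S_i-\Sigma)\Delta_{s_i}(B)\tilde G)$, inequality (8) gives, for every fixed $B$,

$$\mathbb E|\operatorname{tr}(\xi_iB)|^2\le\frac{CJ}n\sum_{|x-y|<2h_{s_i}}|B_{xy}|^2\le\frac{CJ}n\|B\|_F^2. \tag{11}$$

Apply the first inequality of (11) to each entry of $B\xi_iB'$ and sum:

$$\mathbb E\|B\xi_iB'\|_F^2\le\frac{CJ}n\sum_{u,v}\ \sum_{|x-y|<2h_{s_i}}|B_{uy}|^2|B'_{xv}|^2\le\frac{CJh_{s_i}}n\|B\|_F^2\|B'\|^2. \tag{12}$$

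Expand $\hat t_{\mathbf s}-t_{\mathbf s}$ into $2^j-1$ terms. They are indexed by the nonempty set $L\subset[j]$ of positions at which $\xi_i$ is chosen. Let $H_L=\max_{i\in L}h_{s_i}$. By cyclicity of the trace, the term indexed by $L$ has the form

$$p^{-1}\operatorname{tr}(\xi_{i_1}B_1\xi_{i_2}B_2\cdots\xi_{i_q}B_q),\qquad h_{s_{i_1}}=H_L .$$

The $B_a$ are products, possibly empty, that together contain $\tilde G$ and each $E_{s_i}$ with $i\notin L$ exactly once.

Apply (11) to $\xi_{i_1}$, conditionally on the other factors. Then apply (12) to $\xi_{i_q},\dots,\xi_{i_2}$ in turn, and finish with $\|B_1\|_F^2\le p\|B_1\|^2$. By (10), the $\|\cdot\|_*$ norm of the term is at most

$$(C\sqrt J\Lambda)^j\,(pH_L)^{-1/2}\prod_{i\in L}(h_{s_i}/n)^{1/2}\prod_{i\notin L}h_{s_i}^{-\alpha}.$$

Since $h_s^{-\alpha}\le\delta\le(k/n)^{1/2}$, this is at most

$$(C\sqrt J\Lambda)^j\,e(\mathbf s)\,(H/H_L)^{1/2}\prod_{i\notin L}(k/h_{s_i})^{1/2}.$$

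All factors in the last product are at most one. If $H_L<H$, one of them equals $(k/H)^{1/2}\le(H_L/H)^{1/2}$. So every term is at most $(C\sqrt J\Lambda)^je(\mathbf s)$, and summing over $L$ proves the lemma. ∎

### C.4 Proof of Lemma 4

There are at most $j^2\log_2(8j)$ choices for the positions of the two largest scales and for the ratio $H/H'$. Fix one choice. Write the other $j-2$ scales as $2^{-a_i}H'$ with integers $a_i\ge0$, and let $a=\sum_ia_i$. Using $H\ge H'$ and (1),

$$b(\mathbf s)\le r_j(H'/\ell_j)^{-j\alpha-\theta}\,2^{\alpha a},\qquad e(\mathbf s)=r_j(H'/\ell_j)^{(j-1)/2}\,2^{-a/2}.$$

Define $y$ by $H'/\ell_j=y\,2^{2a/(2j-1)}$. Then

$$b(\mathbf s)\le r_j\,y^{-j\alpha-\theta}\,2^{-a(\alpha+2\theta)/(2j-1)},\qquad e(\mathbf s)=r_j\,y^{(j-1)/2}\,2^{-a/(4j-2)}.$$

Use the first bound for $y\ge1$ and the second for $y<1$. This gives

$$\min\{b(\mathbf s),e(\mathbf s)\}\le r_j\,2^{-ca/j}\min\{y^{1/2},y^{-\alpha}\}.$$

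For fixed $(a_i)$, the values of $y$ lie in a geometric sequence of ratio $2$, so the last factor sums to at most $C$. The sum of $2^{-ca/j}$ over all $(a_i)$ is at most $(Cj)^{j-2}$. Multiplying by the number of choices gives the bound $(Cj)^jr_j$. ∎

## D Proofs of Lemmas 5 and 6 in the Analysis of Theorem 4

### D.1 Proof of Lemma 5

By scaling, take $c_0=1$. Let $L_U$ be the density of $N(0,I+\lambda U)^{\otimes n}$ with respect to $P=N(0,I)^{\otimes n}$. The density of $Q_i$ is $\frac12+\frac12\int L_U\,d\mu_i$, which is at least $\frac12$. Hence

$$\chi^2(Q_1,Q_0)\le\mathbb E_P\Big(\int L_U\,d\nu\Big)^2=\iint\det(I-\lambda^2UU')^{-n/2}d\nu(U)\,d\nu(U'),$$

where the equality is a Gaussian integral.

For a permutation $\pi$ of $[q]$, let $|\pi|$ be its number of cycles, and let $P_\pi$ permute the factors of $(\mathbb R^\ell)^{\otimes q}$. The exponential formula gives

$$\det(I-\lambda^2UU')^{-n/2}=\exp\Big(\frac n2\sum_{r\ge1}\frac{\lambda^{2r}}r\operatorname{tr}(UU')^r\Big)=\sum_{q\ge0}\frac{\lambda^{2q}}{q!}\sum_\pi\Big(\frac n2\Big)^{|\pi|}\operatorname{tr}\big(P_\pi U^{\otimes q}U'^{\otimes q}\big).$$

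The series converges absolutely and uniformly, because $\|U\|_F,\|U'\|_F\le1$ and $\lambda\le\frac12$.

Put $M_q=\int U^{\otimes q}d\nu$ and $(x)_q=x(x+1)\cdots(x+q-1)$. We have $|\operatorname{tr}(P_\pi M_q^2)|\le\|M_q\|_F^2$ and $\sum_\pi x^{|\pi|}=(x)_q$. Since $M_q=0$ for $q<j$,

$$\chi^2(Q_1,Q_0)\le\sum_{q\ge j}\frac{(n/2)_q}{q!}\lambda^{2q}\|M_q\|_F^2 .$$

For $q\ge j$ and $\ell\ge n$,

$$(n/2)_q\le(2jn/\ell)^j(\ell/2)_q,\qquad\lambda^{2q}\le(4\lambda^2)^j4^{-q}.$$

Finally, $\|M_q\|_F^2=\iint(\operatorname{tr}UU')^qd\nu\,d\nu$. The binomial series therefore gives

$$\sum_{q\ge0}\frac{(\ell/2)_q}{q!}4^{-q}\|M_q\|_F^2=\mathcal D(\nu).$$

Combining the last three displays proves the lemma. ∎

### D.2 Proof of Lemma 6

We begin with a counting bound. Fix a graph of maximum degree at most $2$ on $mj$ vertices. Partition the vertices uniformly into $m$ labeled parts of size $j$. Let $Z$ count the parts that contain an edge of the graph.

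Given any $i$ parts, another part is a uniform $j$-subset of the remaining $R=(m-i)j$ vertices. These vertices span at most $R$ edges. So that part contains an edge with conditional probability at most

$$R\cdot\frac{j(j-1)}{R(R-1)}\le\frac j{m-i}.$$

It follows that $\mathbb E\binom Zr\le j^r/r!$ for every $r$. Consequently,

$$\mathbb E(1+x)^Z\le e^{jx}\qquad(x\ge0). \tag{13}$$

Let $\Gamma$ and $\Gamma'$ be the independent graphs underlying $U$ and $U'$. Let $|\Gamma\cap\Gamma'|$ be their number of common edges. Then $|\operatorname{tr}UU'|\le|\Gamma\cap\Gamma'|/\ell$. By (9), the integrand of $\mathcal D(\nu)$ is at most $e^{|\Gamma\cap\Gamma'|/4}$.

For $j=2$, the first moments vanish under both measures. Given $\Gamma'$, the number of common edges is a variable $Z$ as above. So (13) gives $\mathcal D(\nu)\le C$.

Let $j\ge3$. Given $\Gamma$, take any set of its edges that contains no complete cycle. Their signs are independent and uniform under both $\mu_0$ and $\mu_1$. This has two consequences. First, all moments of order less than $j$ agree. Second, a pair $(\Gamma,\Gamma')$ contributes zero to $\mathcal D(\nu)$ unless the two graphs share a cycle. In that case their partitions share a part. Thus

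$$\mathcal D(\nu)\le4\,\mathbb E\big[e^{|\Gamma\cap\Gamma'|/4}\,\mathbf 1(\text{the partitions share a part})\big].$$

Fix $\Gamma'$ and one of its $\ell/j$ parts. This set is also a part of $\Gamma$ with probability $\binom{\ell-1}{j-1}^{-1}\le C\ell^{1-j}$. Given that event, the other parts of $\Gamma$ form a uniform partition of the remaining vertices. Moreover, $|\Gamma\cap\Gamma'|\le j(1+Z)$, with $Z$ as in (13). A union bound over the parts of $\Gamma'$ gives

$$\mathcal D(\nu)\le C\,\ell\cdot\ell^{1-j}=C\ell^{2-j}.\qquad∎$$
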